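\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}\newcommand{\N}{\mathcal N}
\newcommand{\wh}{\widehat}
\newcommand{\Dita}{Di\c{t}\u{a}}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\title{A Short Proof of Obstructions to Hadamard Deformations\\ of Fourier Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

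\begin{abstract}
Hopkins and Nicoar\u a proved that if $n$ is neither a prime power nor
twice a prime, then some direction in the enveloping tangent space at the
Fourier matrix of order $n$ is not attained by any sequence of complex
Hadamard matrices. Their proof computes obstructions of orders three,
four and five.

We give a short proof that uses only a second order condition, tested at
nearby \Dita{} matrices instead of at the Fourier matrix. The computation
reduces to multiplying three weighted shifts. Carried one order further,
the method also proves the conjecture of Hopkins and Nicoar\u a on the
orders $2q$ for all primes $q\ge7$.
\end{abstract}

\section{Introduction}
Complex Hadamard matrices describe the orthogonal pairs of maximal abelian
$*$-subalgebras of a matrix algebra \cite{Po}. They appear in subfactor
theory as spin model commuting squares, and in quantum information theory
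as pairs of mutually unbiased bases. This paper concerns the directions in
which the basic example, the Fourier matrix, can be deformed.

Recall that $H\in M_n(\C)$ is a complex Hadamard matrix if its entries have
modulus one and its rows are orthogonal. Put
\[
 H_0=\sqrt nF_n=(e^{2\pi ixy/n})_{x,y\in\Z_n}.
\]
Let $D_n$ be the algebra of diagonal matrices, let $C_n=F_nD_nF_n^*$, and
let $[C_n,D_n]$ be the span of the commutators of their elements.
Orthogonality and the norm $\|\cdot\|_2$ refer to the inner product
$\frac1n\Tr(ab^*)$. Consider unitaries $U_k\ne I$ tending to $I$ such that
each $U_kH_0$ is a complex Hadamard matrix; equivalently, $D_n$ and
$U_kC_nU_k^*$ form a commuting square over $\C I$. If the limit
\[
 a=\lim_{k\to\infty}\frac{U_k-I}{\|U_k-I\|_2}
\]
exists, it is called a \emph{direction of convergence}. Such limits are
unit vectors of the enveloping tangent space
\[
 \A_n=\{a\in[C_n,D_n]^\perp:a^*=-a\},
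\]
which has real dimension $d_n=\sum_{k=1}^n\gcd(n,k)$; see \cite{TZ,Ba}.

Nicoar\u a and White showed that $\A_n$ has a basis of directions of
convergence \cite{NW1}, and that the second order conditions of \cite{N}
exclude no element of $\A_n$ \cite{NW2}. Computer calculations of Barros e
S\'a and Bengtsson \cite{BB} nevertheless found higher order obstructions
for every $n\le100$ other than $6$ and the prime powers. Hopkins and
Nicoar\u a excluded a direction for $n=30$ in \cite{HN1}, and then obtained
the following general result \cite[Theorem~1.1]{HN2}, of which we give a
new proof.

\begin{theorem}\label{thm:main}
If $n\ge2$ is neither a prime power nor twice a prime, then some unit
vector of $\A_n$ is not a direction of convergence.
\end{theorem}

The proof in \cite{HN2} expands the Hadamard equations at $H_0$ to order
three, four or five, according to the factorization of $n$. It shows by
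case analysis that all earlier obstructions vanish, and then evaluates a
coefficient of the next one as a rational function of roots of unity. Our
proof needs neither of these steps. Unlike theirs, it does not determine
the order of the first obstruction at $H_0$, and it never names an excluded
vector.

As noted in \cite{HN2}, the conclusion fails for prime powers and for
$n=6$. It is conjectured there to hold for $n=2q$ with $q\ge5$ prime. In a
last section, which is not needed for Theorem~\ref{thm:main}, we prove all
cases of this conjecture except $n=10$.

\begin{theorem}\label{thm:twice}
The conclusion of Theorem~\ref{thm:main} also holds for $n=2q$ with
$q\ge7$ prime.
\end{theorem}

Here is the plan of the proof. Call $F_n$ \emph{unobstructed} if every unit
vector of $\A_n$ is a direction of convergence. We first show that in this
case the complexified Hadamard equations define a manifold near $H_0$, and
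that a second order condition must hold at all its points. We then write
down tangent vectors at the matrices of \Dita's family \cite{Di}, which
passes through $H_0$. In a suitable basis they become weighted shifts.
Along a curve in this family with parameter $t$, the second order condition
reads
\[
 4\sinh t-4\sinh2t+\sinh4t=0\qquad\text{or}\qquad\cosh4t=1,
\]
according as $n\not\equiv2$ or $n\equiv2\pmod4$. Both equations are false
for small $t\ne0$.

Several ingredients come from earlier work. Lemma~\ref{lem:smooth} uses the
implicit function reduction and the real form argument of
\cite[Sections~4 and~5]{HN2}. Proposition~\ref{prop:second} is a
holomorphic variant of Nicoar\u a's second order condition \cite{N}. The
map $\Phi$ below is the differential of the potential
$\log\det H-\frac1n\sum\log H_{xy}$ of Bondal and Zhdanovskiy \cite{BZ}.
\Dita's construction with complex parameters is a case of the generalized
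tensor product of \cite{HS}. Everything we need from these sources is
proved below.

\medskip
\noindent\textbf{AI Statement.}
This paper was written by an AI system. The proofs use no computer
calculation and have not been formally verified.

\section{A second order condition near the Fourier matrix}\label{sec:second}
In this section we turn the assumption that $F_n$ is unobstructed into an
identity that holds at all nearby solutions of the Hadamard equations.

For an invertible matrix $H$ with no zero entries, define $\Phi(H)\in
M_n(\C)$ by
\[
 \Phi(H)_{yx}=(H^{-1})_{yx}-\frac1{nH_{xy}}.
\]
The map $\Phi$ is holomorphic, and its zero set $\V$ contains all complex
Hadamard matrices. For $H\in\V$ let $\T_H=\ker D\Phi(H)$. Thus $X\in\T_H$
means that
\begin{equation}\label{eq:tangent}
 (H^{-1}XH^{-1})_{yx}=\frac{X_{xy}}{nH_{xy}^2}\qquad\text{for all }x,y.
\end{equation}
Take $H=H_0$, $X=aH_0$, and put $p_y=H_0e_{yy}H_0^{-1}$. After
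multiplication by $H_{xy}$, equation \eqref{eq:tangent} becomes
$(p_ya)_{xx}=(ap_y)_{xx}$, that is, $\Tr(a[p_y,e_{xx}])=0$. These
commutators span $[C_n,D_n]$, which is closed under adjoints. Hence
\begin{equation}\label{eq:real}
 \T_{H_0}=[C_n,D_n]^\perp H_0=\A_nH_0\oplus i\A_nH_0.
\end{equation}

\begin{lemma}\label{lem:smooth}
Suppose that $F_n$ is unobstructed. If $H\in\V$ is close enough to $H_0$,
then for every $X\in\T_H$ there is a holomorphic curve
$z\mapsto H+zX+z^2Y+\cdots$ in $\V$, defined near $z=0$.
\end{lemma}
\begin{proof}
Let $P$ be a linear projection onto the range of $D\Phi(H_0)$. Near $H_0$
the map $P\Phi$ is a submersion into this range. Its zero set $\N$ is
therefore a complex manifold near $H_0$, whose tangent space at a point
$H\in\V$ is $\ker PD\Phi(H)\supset\T_H$. It suffices to show that $\Phi$
vanishes on $\N$ near $H_0$.

By the implicit function theorem, $\N$ is locally the set of matrices
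$H_0+X+\Gamma(X)$, where $X\in\T_{H_0}$ is small and $\Gamma$ is
holomorphic with values in $\T_{H_0}^\perp$. Suppose that
$\Psi(X)=\Phi(H_0+X+\Gamma(X))$ is not identically zero near $0$, and let
$\Psi_m$ be its nonzero homogeneous term of lowest degree $m$.

Given a unit vector $a\in\A_n$, choose unitaries $U_k$ realizing it as a
direction of convergence, and put $\varepsilon_k=\|U_k-I\|_2$. Since
$U_kH_0\in\V\subset\N$, for large $k$ we have
$U_kH_0=H_0+X_k+\Gamma(X_k)$ with $\Psi(X_k)=0$. Projecting onto $\T_{H_0}$
gives $X_k/\varepsilon_k\to aH_0$, so
\[
 \Psi_m(aH_0)=\lim_{k\to\infty}\varepsilon_k^{-m}\Psi(X_k)=0.
\]
Thus $\Psi_m$ vanishes on $\A_nH_0$. A complex polynomial that vanishes at
all real points is zero, so \eqref{eq:real} gives $\Psi_m=0$, a
contradiction.
\end{proof}

For a fixed $H\in\V$, define the multilinear forms
\[
 W(X_1,\dots,X_m)=\Tr(X_1H^{-1}\cdots X_mH^{-1})
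  -\frac1n\sum_{x,y}\frac{(X_1)_{xy}\cdots(X_m)_{xy}}{H_{xy}^m}.
\]

\begin{proposition}\label{prop:second}
If $F_n$ is unobstructed and $H\in\V$ is close enough to $H_0$, then
\[
 W(M,X,X)=0\qquad\text{for all }M,X\in\T_H.
\]
\end{proposition}
\begin{proof}
For any matrix $M$ and small $V$, the geometric series gives
\begin{equation}\label{eq:series}
 \Tr\big(M\Phi(H+V)\big)=-W(M,V)+W(M,V,V)-W(M,V,V,V)+\cdots.
\end{equation}
In particular, $\T_H$ is the kernel of the symmetric bilinear form
$W(\cdot,\cdot)$. Substitute the curve of Lemma~\ref{lem:smooth}. The
coefficient of $z^2$ gives
\begin{equation}\label{eq:order2}
 W(M,X,X)=W(M,Y)\qquad\text{for all }M\in M_n(\C),
\end{equation}
and the right side is zero when $M\in\T_H$.
\end{proof}

\section{Tangent vectors at \Dita{} matrices}\label{sec:dita}
We now construct the matrices on which Proposition~\ref{prop:second} will
be tested.

Let $n=rs$ with $r,s$ coprime, and put $G=\Z_r\times\Z_s$,
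$\omega=e^{2\pi i/r}$, $\zeta=e^{2\pi i/s}$. Label the row $x$ by
$(x_1,x_2)=(x\bmod r,\,x\bmod s)$, and the column $y=sy_1+ry_2$ by
$(y_1,y_2)$. Relabeling rows and columns does not affect $\V$, $\T_H$ or
$W$, and now
\[
 H_0=(\omega^{x_1y_1}\zeta^{x_2y_2})_{x,y\in G}=LR,\qquad
 L=I_r\otimes\sqrt sF_s,\quad R=\sqrt rF_r\otimes I_s.
\]
Matrices act on functions $f:G\to\C$. Let $S,T$ be the commuting shifts
\[
 (Sf)(g_1,g_2)=f(g_1+1,g_2),\qquad (Tf)(g_1,g_2)=f(g_1,g_2+1),
\]
and let $[f]$ be the diagonal matrix of multiplication by $f$. Thus
$S[f]=[Sf]S$ and $T[f]=[Tf]T$. Products and exponentials of functions are
pointwise. Write $u=S^k$ and $v=T^l$. Since $R,u$ act only on the first
coordinate and $L,v$ only on the second,
\begin{equation}\label{eq:entries}
\begin{aligned}
 (Lv[f]uR)_{xy}&=\zeta^{x_2(y_2-l)}f(x_1,y_2)\,\omega^{(x_1+k)y_1},\\
 (R^{-1}u[f]vL^{-1})_{yx}
   &=\tfrac1n\,\omega^{-y_1(x_1-k)}f(x_1,y_2)\,\zeta^{-(y_2+l)x_2}.
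\end{aligned}
\end{equation}

The \Dita{} matrix of a function $\phi:G\to\C$ is $H=L[e^\phi]R$. By
\eqref{eq:entries} with $k=l=0$, it belongs to $\V$, and it tends to $H_0$
as $\phi\to0$. Given $H$, define $X=X_{k,l}(f)$ by
\[
 X_{xy}=\omega^{ky_1}\zeta^{-lx_2}f(x_1,y_2)H_{xy}.
\]
Then $X=Lv[fe^\phi]uR$, so $XH^{-1}$ is conjugate to a weighted shift:
\begin{equation}\label{eq:hat}
 \wh X:=L^{-1}XH^{-1}L=v[fe^\phi]u[e^{-\phi}]
       =\big[(vf)\,e^{v(1-u)\phi}\big]uv.
\end{equation}
If $X_j=X_{k_j,l_j}(f_j)$ and $\sum_j(k_j,l_j)=0$ in $G$, the roots of
unity cancel in the definition of $W$, leaving
\begin{equation}\label{eq:W}
 W(X_1,\dots,X_m)=\Tr(\wh X_1\cdots\wh X_m)-\sum_Gf_1\cdots f_m.
\end{equation}

\begin{lemma}\label{lem:vectors}
Let $X=X_{k,l}(f)$, $u=S^k$ and $v=T^l$.
\begin{enumerate}
\item[(a)] If $\phi=(v-u)\eta$ for a function $\eta$, and
$f=e^{(1-u)(1-v)\eta}$, then $X\in\T_H$ and
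$\wh X=[e^{v(1-u)^2\eta}]uv$.
\item[(b)] If $k=0$, then $\wh X=v[f]$. If moreover $vf=f$, then
$X\in\T_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:entries}, condition \eqref{eq:tangent} says that
$H^{-1}XH^{-1}=R^{-1}u[fe^{-\phi}]vL^{-1}$, or equivalently
\[
 \wh X=[e^\phi]u[fe^{-\phi}]v=\big[(uf)\,e^{(1-u)\phi}\big]uv.
\]
Comparing with \eqref{eq:hat}, we see that $X\in\T_H$ exactly when
$vf=(uf)\,e^{(1-u)(1-v)\phi}$. This holds in both cases. The formulas for
$\wh X$ follow from \eqref{eq:hat}; in (a) the exponent is
$v(1-u)\{(1-v)+(v-u)\}\eta$.
\end{proof}

\section{The case of two coprime factors larger than two}\label{sec:large}
In this section we treat all the orders in Theorem~\ref{thm:main} that are
odd or divisible by four.

\begin{proposition}\label{prop:large}
If $n=rs$ with $r,s\ge3$ coprime, then $F_n$ is obstructed.
\end{proposition}
\begin{proof}
Let $\theta$ be the function equal to $t$ at $0\in G$ and zero elsewhere,
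and put
\[
 \phi=(T^2-S^2)\theta,\qquad\gamma=(1-S)^2(1-T)^2\theta.
\]
Lemma~\ref{lem:vectors}(a), with $\eta=(S+T)\theta$ and
$\eta=-S^2T^2\theta$ respectively, gives elements $X=X_{1,1}(f)$ and
$M=X_{-2,-2}(h)$ of $\T_H$ with
\begin{align*}
 f&=e^{(1-S)(1-T)(S+T)\theta},&
 \wh X&=\big[e^{T(1-S)^2(S+T)\theta}\big]ST,\\
 h&=e^{-(1-S^2)(1-T^2)\theta},&
 \wh M&=\big[e^{-S^{-2}(1-S^2)^2\theta}\big]S^{-2}T^{-2}.
\end{align*}
Multiplying, we find
\begin{align*}
 f^2h&=\exp\big((1-S)(1-T)\{2(S+T)-(1+S)(1+T)\}\theta\big)=e^{-\gamma},\\
 \wh X^2\wh M&=\big[\exp\big(T(1-S)^2\{(1+ST)(S+T)-T(1+S)^2\}\theta\big)\big]
   =[e^{ST\gamma}],
\end{align*}
because the expressions in braces equal $-(1-S)(1-T)$ and $S(1-T)^2$.
Since $r,s\ge3$, the function $\gamma$ is supported on nine distinct
points, where its values are the entries of $t\,(1,-2,1)\otimes(1,-2,1)$.
By \eqref{eq:W},
\[
 W(M,X,X)=\sum_G(e^\gamma-e^{-\gamma})
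 =2(4\sinh t-4\sinh2t+\sinh4t)=12t^3+O(t^5).
\]
This is nonzero for small $t\ne0$, while $H\to H_0$ as $t\to0$. By
Proposition~\ref{prop:second}, $F_n$ is obstructed.
\end{proof}

\section{The case of twice an odd composite number}\label{sec:even}
For the remaining orders we take $r=2$ and $s$ odd. We begin by
specializing Lemma~\ref{lem:vectors}.

\begin{lemma}\label{lem:pair}
Let $v_1=T^{l_1}$, $v_2=T^{l_2}$ and $\phi=(1+v_1)(1+v_2)\theta$, where
$S\theta=-\theta$. Put
\[
 f_1=e^{2(1-v_1)(1+v_2)\theta},\qquad f_2=e^{2(1+v_1)(1-v_2)\theta},
 \qquad X_j=X_{1,l_j}(f_j).
\]
Then $X_1,X_2\in\T_H$, and $\wh X_j\wh X_m=[v_j(f_jf_m)]v_jv_m$ for
$j,m\in\{1,2\}$.
\end{lemma}
\begin{proof}
Let $\eta_1=(1+v_2)\theta$ and $\eta_2=(1+v_1)\theta$. As $S$ acts by $-1$
on all translates of $\theta$, we have $\phi=(v_j-S)\eta_j$.
Lemma~\ref{lem:vectors}(a) gives $X_j\in\T_H$ and
$\wh X_j=[e^{4v_j\eta_j}]Sv_j$. Hence
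$\wh X_j\wh X_m=[e^{4v_j(\eta_j-v_m\eta_m)}]v_jv_m$. Finally,
$e^{4(\eta_j-v_m\eta_m)}=f_jf_m$: both sides equal $e^{4(1-v_j)\eta_j}$ if
$j=m$, and $e^{4(1-v_1v_2)\theta}$ otherwise.
\end{proof}

\begin{proposition}\label{prop:even}
If $n=2s$ with $s$ odd and composite, then $F_n$ is obstructed.
\end{proposition}
\begin{proof}
Let $p$ be a prime divisor of $s$, and let $K=\Z_2\times p\Z_s\subset G$.
Apply Lemma~\ref{lem:pair} with $l_1=1$, $l_2=p-1$ and
$\theta(g)=t(-1)^{g_1}\delta_{g_2,0}$. Then $f_1f_2=e^\gamma$, where
$\gamma=4(1-T^p)\theta$. Since $p<s$, the function $\gamma$ is supported on
four points of $K$, with values $4t,4t,-4t,-4t$. Since $p$ divides neither
$l_1$ nor $l_2$, the functions $v_1\gamma$ and $v_2\gamma$ vanish on $K$.

By Lemma~\ref{lem:vectors}(b), the matrix $M=X_{0,-p}(1_K)$ lies in $\T_H$,
and $\wh M=T^{-p}[1_K]$. For $\{j,m\}=\{1,2\}$, formula \eqref{eq:W} gives
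\[
 W(M,X_j,X_m)=\sum_K(e^{v_j\gamma}-e^\gamma)=\sum_K(1-e^\gamma)=4-4\cosh4t.
\]
If $F_n$ were unobstructed, Proposition~\ref{prop:second} and polarization
would give $W(M,X_1,X_2)+W(M,X_2,X_1)=0$ for all small $t$, which is false.
\end{proof}

\section{The main result}\label{sec:main}
We now combine the two cases and recover the rank bound of \cite{HN2}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\equiv2\pmod4$, then $n/2$ is odd and, by hypothesis, composite, so
Proposition~\ref{prop:even} applies. Otherwise $n$ is a product of at least
two pairwise coprime prime powers, none equal to $2$, and
Proposition~\ref{prop:large} applies.
\end{proof}

\begin{corollary}
Let $n$ be as in Theorem~\ref{thm:main}. If a family $H(\xi)$ of complex
Hadamard matrices, defined near $0\in\R^m$, is differentiable at $0$ and
$H(0)=H_0$, then $DH(0)$ has rank less than $d_n$.
\end{corollary}
\begin{proof}
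We argue as in \cite{HN2}. Put $U(\xi)=H(\xi)H_0^{-1}$. Any unit vector
$DU(0)\xi$ is the direction of convergence of the sequence $U(\xi/k)$. The
range of $DU(0)$ is therefore a proper subspace of $\A_n$.
\end{proof}

\section{The case of twice a prime}\label{sec:twice}
In this section we go beyond Theorem~\ref{thm:main} by using one more term
of \eqref{eq:series}.

\begin{proof}[Proof of Theorem~\ref{thm:twice}]
Suppose that $F_{2q}$ is unobstructed. Apply Lemma~\ref{lem:pair} with
$s=q$, $l_1=1$, $l_2=-3$ and any small $\theta$ satisfying
$S\theta=-\theta$. Put $X=X_1$, $M=X_2$, $\gamma=4(1-T^{-2})\theta$, and
\[
 \sigma=f_1f_2=e^\gamma,\qquad\rho=f_1^2=e^{(1-T-T^{-1})\gamma}.
\]
The lemma gives
\[
 \wh X^2=[T\rho]T^2,\qquad\wh X\wh M=[T\sigma]T^{-2},\qquad
 \wh M\wh X=[T^{-3}\sigma]T^{-2}.
\]
Take a curve $H+zX+z^2Y+\cdots$ as in Lemma~\ref{lem:smooth}. Since
$M\in\T_H$, the coefficient of $z^3$ in \eqref{eq:series} gives
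\begin{equation}\label{eq:order3}
 W(M,X,Y)+W(M,Y,X)=W(M,X,X,X).
\end{equation}

By Fourier expansion in $y_1$ and $x_2$, we can write
$Y=\sum_{(k,l)\in G}X_{k,l}(\psi_{k,l})$. Both terms in the definition of
$W$ vanish on matrices $X_{k_j,l_j}(\cdot)$ whose indices do not sum to
zero, so only $\psi=\psi_{0,2}$ will contribute. Testing \eqref{eq:order2}
against $X_{0,-2}(h)$ and using \eqref{eq:W}, we get
$\sum_Gh\,(T-1)\rho=\sum_Gh\,(T^2-1)\psi$ for every $h$. As $q$ is odd,
this means that
\begin{equation}\label{eq:psi}
 (T-1)\psi=(T-1)(1+T)^{-1}\rho,\qquad\text{where }
 (1+T)^{-1}=\frac12\sum_{d=0}^{q-1}(-T)^d.
\end{equation}
In the same way, \eqref{eq:order3} becomes
\[
 \sum_G\sigma\,(T^3+T^{-1}-2)\psi=\sum_G\sigma\,(T^2-1)\rho.
\]
Since $T-1$ divides $T^3+T^{-1}-2$, we may use \eqref{eq:psi} to replace
$\psi$ by $(1+T)^{-1}\rho$. The result is
\[
 \sum_{d\in\Z_q}\kappa_d\sum_G(T^{-d}\sigma)\rho=0,\qquad\text{where }
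 \sum_{d\in\Z_q}\kappa_dT^d=(T^3+T^{-1}-2)(1+T)^{-1}-T^2+1.
\]
The only coefficient we need is $\kappa_3=\frac12(1+1+2)=2$.

Write $\gamma(g)=(-1)^{g_1}c_{g_2}$. As $\theta$ varies, $c$ runs over all
small vectors of $\C^{\Z_q}$ with sum zero, and the last identity reads
\[
 \sum_{d,j\in\Z_q}\kappa_d\,(e^{\lambda_{d,j}}+e^{-\lambda_{d,j}})=0,
 \qquad\lambda_{d,j}=c_{j-d}+c_j-c_{j-1}-c_{j+1}.
\]
The left side is entire and is unchanged by adding a constant to $c$, so it
vanishes for all $c$. Exponentials of distinct linear forms are linearly
independent. It is therefore enough to check that
$\lambda_{3,0}=c_{-3}+c_0-c_{-1}-c_1$, which involves four distinct
variables, occurs only once among the exponents. If
$\lambda_{d,j}=\lambda_{3,0}$, then $\{j-1,j+1\}=\{-1,1\}$, so $j=0$ and
$d=3$. If $-\lambda_{d,j}=\lambda_{3,0}$, then $\{j-1,j+1\}=\{-3,0\}$, so
$3\equiv\pm2\pmod q$, which is impossible for $q\ge7$. Hence $\kappa_3=0$,
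a contradiction.
\end{proof}

\end{document}
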